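\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\cL}{\mathcal{L}}

\title{Cycles of many lengths in 3-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Verstra\"ete conjectured that a graph with minimum degree at least $3$ and circumference $c$ has $\Omega(c)$ different cycle lengths. This was recently proved for Hamiltonian graphs and disproved for $2$-connected graphs. We show that the conjecture is asymptotically true for all $3$-connected graphs: they have at least $c^{1-o(1)}$ cycle lengths, whatever their order and their degrees.
\end{abstract}

\section{Introduction}

When does one long cycle force cycles of many other lengths? For dense graphs, the classical answer is Bondy's theorem \cite{Bondy} that a Hamiltonian graph with $n$ vertices and more than $n^2/4$ edges has cycles of all lengths from $3$ to $n$. For sparse graphs, Jacobson and Lehel conjectured in 1999 that a regular Hamiltonian graph of degree at least $3$ has linearly many cycle lengths. Verstra\"ete \cite{V} proposed to drop both regularity and Hamiltonicity. Recall that the \emph{circumference} of a graph is the length of its longest cycle.

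\begin{conj}\label{conj}
A graph with minimum degree at least $3$ and circumference $c$ has $\Omega(c)$ different cycle lengths.
\end{conj}

Most work has concerned the Hamiltonian case. There the best bound was for a long time of order $\sqrt c$, see \cite{MPRRW}, until Buci\'c, Gishboliner and Sudakov \cite{BGS} proved $c^{1-o(1)}$. A linear bound was recently obtained by Chen, Hao and Shan \cite{CHS} and by Li, Yu and Zhou \cite{LYZ}. The latter authors also showed that Conjecture~\ref{conj} is false in general, even for $2$-connected graphs. Their construction uses a theorem of Di Braccio, Katsamaktsis, Ma, Malekshahian and Zhao \cite{DKMMZ} on distances between the leaves of a tree.

This leaves the question of whether Hamiltonicity is essential, or whether the counterexamples exist only because of their small cuts. The proofs above count paths which use chords of the long cycle. In a non-Hamiltonian graph, the third edge at a vertex of the cycle may instead lead into a huge subgraph and return after any number of steps. The theorems about chords are false if the chords may have arbitrary lengths. We show that nevertheless $3$-connectivity is enough.

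\begin{thm}\label{main}
Every $3$-connected graph with circumference $c$ has cycles of at least $c/2^{O((\log c)^{4/5})}=c^{1-o(1)}$ different lengths.
\end{thm}

Thus Conjecture~\ref{conj} holds asymptotically for $3$-connected graphs. We do not obtain a linear bound. The connectivity assumption is optimal even for the asymptotic statement, since there are $2$-connected graphs of minimum degree $3$ with $O(c^{0.97})$ cycle lengths (see Section~\ref{sec:end}).

Theorem~\ref{main} turns any lower bound on the circumference of $3$-connected graphs into almost the same bound on the number of cycle lengths. For example, connected vertex-transitive graphs of degree at least $3$ are $3$-connected \cite{W} and have cycles of linear length \cite{MZ}. Hence every such graph on $N$ vertices has $N^{1-o(1)}$ cycle lengths.

\section{A sketch and main ideas}

As in \cite{BGS}, we vary a path independently in disjoint parts of the graph, so that the resulting lengths form a sumset. Let $Q$ be a path of length $L$. We first show that $Q$ can be varied to give almost $L$ lengths, unless almost $L$ disjoint subgraphs hang from it, each with few neighbours. We call these subgraphs \emph{pieces}, and we repeat the argument inside them.

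The recursion produces two sets of lengths. The \emph{fine} set comes from the last level and fills a good part of an interval of some length $\ell$. The \emph{coarse} set records where the path leaves $Q$ at each of the earlier levels, and meets almost $L/\ell$ disjoint intervals of length $\ell$. At the top level we take the two sets from different pieces and add them.

Each level costs a factor, so the main difficulty is to bound the number of levels. A piece may contain paths as long as $Q$, and so the length is of no use here. We use instead the \emph{number} of path lengths. Suppose that many pieces join vertices $x$ of $Q$ to one vertex $u$, and that each offers nearly as many lengths as $Q$ and all the pieces together. Then the sets of lengths overlap heavily, and for some $r$, many of the pieces contain a path of length exactly $r-x$, where $x$ denotes the position on $Q$. If we arrive at $x$ from the opposite direction, the total length is a constant minus $2x$. These lengths are distinct, and the recursion stops. When there is no such vertex $u$, the circumference of a piece plays a similar role.

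We use three results of \cite{BGS,CHS}, stated in the next section. The use of difference sets to make a sumset grow is also present in \cite{CHS,LYZ}.

\section{Setting up the stage}

Throughout, $G$ is a $3$-connected graph with circumference $c$, and $n$ is the number of vertices on a longest path of $G$. By a theorem of Dirac \cite{D}, $\log n=\Theta(\log c)$. Logarithms are in base $2$, and we assume that $n$ is large. Put
\[
\Lambda=\lceil 2^{(\log n)^{3/5}}\rceil,\qquad K=2^{(\log n)^{4/5}},\qquad J=\lceil \log_\Lambda n\rceil .
\]
For every constant $\kappa$ we have $(\log n)^{\kappa J}\le\Lambda$ and $\Lambda^\kappa\le K$. We write $a\gtrsim b$ if $a\ge b/\Lambda^{\kappa}$ for an absolute constant $\kappa$.

The length of a path $P$ is $|P|$. We identify the vertices of a given path $R$ with their positions along it. A \emph{detour} is a path $P$ which meets $R$ exactly in its ends $x<x'$. Using it changes the length of $R$ by $\delta(P)=|P|-(x'-x)$. A \emph{spider} is a union of paths, its \emph{legs}, which share one end, its \emph{centre}, and are otherwise disjoint. A \emph{tripod} is a spider with three legs which meets $R$ exactly in the ends $x<x'<x''$ of its legs. If the leg to $x'$ has length $b$, then its three detours satisfy
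\begin{equation}\label{tripod}
\delta(x,x')+\delta(x',x'')-\delta(x,x'')=2b ,
\end{equation}
so one of them has $|\delta|\ge 2b/3>0$. A connected subgraph disjoint from $R$ with three neighbours on $R$ gives a tripod.

A set of numbers is \emph{$\eta$-separated} if any two of its elements differ by at least $\eta$. For a finite nonempty set $B$ of integers and an integer $\ell\ge1$, let $\|B\|_\ell=|B+\{0,\dots,\ell-1\}|$. Note that $\|B\|_\ell-\ell$ is the sum of $\min(g,\ell)$ over the gaps $g$ of $B$. Since $B+B'$ contains both $B+\min B'$ and $\max B+B'$,
\begin{equation}\label{add}
\|B+B'\|_\ell-\ell\ \ge\ (\|B\|_\ell-\ell)+(\|B'\|_\ell-\ell).
\end{equation}
For $\ell=1$ this says that $|B+B'|\ge|B|+|B'|-1$. The next lemma uses the subadditivity argument of Erd\H{o}s and Heilbronn \cite{EH}.

\begin{lem}\label{growth}
Let $k\ge10\log n$, let $1\le\omega\le n$, and let $B_1,\dots,B_k$ be finite sets of integers. If each $B_i-B_i$ has an $\eta$-separated subset of size at least $\omega+1$, then $B_1+\dots+B_k$ has an $\eta$-separated subset of size $\Omega(k\omega)$.
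\end{lem}
\begin{proof}
Let $U$ be the real set $B_1+\dots+B_{i-1}+[0,\eta]$, and let $a\eta$ be its measure. Let $\lambda(d)$ be the measure of $(U+d)\setminus U$, so that $\lambda(d+d')\le\lambda(d)+\lambda(d')$. Put $j=\lceil4a/\omega\rceil$. The $j$-fold sumset of $B_i-B_i$ has an $\eta$-separated subset $E$ of size at least $j\omega\ge4a$. An $\eta$-separated subset of $U$ has at most $2a$ elements, so the measures of the sets $U\cap(U+e)$, $e\in E$, sum to at most $2a\cdot a\eta$. Hence $\lambda(e)\ge a\eta/2$ for some $e\in E$, and $\lambda(d)\ge a\eta/(2j)$ for some $d\in B_i-B_i$. Adding $B_i$ therefore increases $a$ by at least $\min(a/2,\omega/16)$. Initially $a=1$. After $k/2$ steps $a\ge\omega/8$, and after $k$ steps $a=\Omega(k\omega)$.
\end{proof}

\begin{thm}[{\cite[Theorem 1.3]{CHS}}]\label{chords}
If $g$ vertices of a path are incident with chords, then the path and its chords contain paths of at least $10^{-12}g$ different lengths between its ends.
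\end{thm}

Let $X,Y$ be disjoint ordered paths, and let $E$ be a set of $m$ edges between them with distinct ends on $X$. For $S\subseteq E$, let $X_S$ and $Y_S$ be the shortest subpaths containing the ends of $S$. Nonempty sets $S_1,\dots,S_t\subseteq E$ are \emph{parallel} if $X_{S_h}$ precedes $X_{S_{h+1}}$ and $Y_{S_h}$ precedes $Y_{S_{h+1}}$ for every $h$.

\begin{lem}[{\cite[Lemma 4.1]{BGS}}]\label{split}
If no vertex is incident with more than $m/(10k^2)$ edges of $E$, then, possibly after reversing $Y$, there are $k$ parallel sets of size $\Omega(m/k^4)$ each.
\end{lem}

\begin{lem}[{\cite[Lemma 3.2]{CHS}}]\label{blocks}
There are parallel sets $S_1,\dots,S_t$ with $\sum|S_h|\ge m/4$ such that each $S_h$ contains an edge $f_h$ which joins either (i) the first vertex of $X_{S_h}$ to the last vertex of $Y_{S_h}$, or (ii) the last vertex of $X_{S_h}$ to the first vertex of $Y_{S_h}$.
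\end{lem}

These two lemmas concern only the order of the ends, so we may apply them to paths in place of edges.

\section{Finding cycles of many different lengths}

\subsection{Main lemmas}

Given a path $R$ and some subgraphs attached to it, by \emph{lengths} we mean the lengths of paths between the ends of $R$ in their union.

A \emph{comb} on $R$ consists of a subpath $X$ of $R$, a path $Y$ disjoint from $R$, and disjoint spiders whose legs end at distinct vertices of $X$, called \emph{feet}. Each spider is attached to its own vertex of $Y$: its centre either is this vertex or is joined to it by a path. There are no other intersections. We allow $Y$ to be a single vertex and a spider to have a single leg. Thus $Y$ and the spiders form a tree, and the path between any two feet in this tree is a detour.

\begin{lem}\label{comb}
Suppose that $R$ carries disjoint combs, each with at least three legs, and with $m$ legs in total. Suppose that every leg has length at least $2\eta$ and that the feet are $\eta$-separated. Then either some spider has at least $m/\Lambda^4$ legs, or there is an $\eta$-separated set of $\gtrsim m$ lengths.
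\end{lem}
With $\eta=1/2$ the assumptions on legs and feet are automatic.
\begin{proof}
A \emph{site} is a subgraph which meets $R$ in a subpath. Let $B$ be the set of lengths of paths in the site between the ends of this subpath. The site has \emph{weight} $\omega$ if $B-B$ has an $\eta$-separated subset of size at least $\omega+1$. The sets $B$ of disjoint sites can be added, up to a translation.

We claim that a comb with $e\ge3$ legs contains disjoint sites whose weights lie in $[1,e]$ and sum to $\Omega(e)$. By \eqref{tripod}, a site containing three legs and the tree paths between them has weight $1$, so we may assume that $e$ is large. Let $d$ be the distance in the tree. For feet $x<x'<x''$ we have
\begin{equation}\label{position}
\delta(x',x'')-\delta(x,x')=2x'+\bigl(d(x',x'')-d(x,x')\bigr)-x-x''.
\end{equation}
If some spider has more than $e/90$ legs, fix its first and last feet $x,x''$ and let $x'$ range over the others. The bracket in \eqref{position} is constant, so we get a site of weight $\Omega(e)$.

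Otherwise, view each leg as an edge from its foot to the vertex of $Y$ where its spider is attached. Lemma~\ref{split} gives three parallel sets of size $\Omega(e)$. Apply Lemma~\ref{blocks} to the middle one to get $S_1,\dots,S_t$, and call the outer ones $S_0$ and $S_{t+1}$. For $1\le h\le t$, consider the site spanned by $S_{h-1}\cup S_h\cup S_{h+1}$. Suppose that $f_h$ is of type (i), the other case being symmetric. Let $x$ be the foot of $f_h$, fix a foot $x''$ in $S_{h+1}$, and let $x'$ range over the other feet in $S_h$. The bracket in \eqref{position} takes at most two values, according to whether $x'$ and $x$ belong to the same spider. So the site has weight $\max(1,(|S_h|-1)/2-1)=\Omega(|S_h|)$. Taking every third $h$ proves the claim.

Suppose that the combs with at most $m/\Lambda$ legs contain half of all legs. By the claim and the pigeonhole principle, there are $k$ disjoint sites of weight $\omega\le m/\Lambda$ with $k\omega=\Omega(m/\log n)$. Then $k\ge10\log n$, and Lemma~\ref{growth} completes the proof. Otherwise some comb has more than $m/\Lambda$ legs. If no spider has $m/\Lambda^4$ legs, then Lemma~\ref{split} gives inside it $\Lambda$ disjoint combs with the same number $\Omega(m/\Lambda^5)$ of legs. If this number is less than $3$ the lemma is trivial, and otherwise the previous case applies to these combs.
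\end{proof}

To find combs we reroute $R$, so that some of its subpaths become available to serve as $Y$. A \emph{cell} of level $j$ is a set of positions of the form $[i\Lambda^j,(i+1)\Lambda^j)$. It splits into $\Lambda$ \emph{subcells} of level $j-1$, and $R$ lies in one cell of level $J$. Let $F$ be a set of at least $\Lambda$ positions and let $r\le5$. Starting from the top, pass to the subcell containing most of $F$ for as long as $F$ meets at most $r$ subcells. Since $5^J<\Lambda$, this stops before level $0$. Hence
\begin{equation}\label{cell}
\text{some cell contains at least $|F|/\Lambda$ elements of $F$ and has more than $r$ subcells meeting $F$.}
\end{equation}

A \emph{hub} is a connected subgraph disjoint from $R$, together with a set of at least $\Lambda$ of its neighbours on $R$, its \emph{feet}.

\begin{lem}\label{hubs}
There is a constant $\kappa_1$ with the following property. Given disjoint hubs with disjoint sets of feet and $g$ feet in total, either there are at least $g/\Lambda^{\kappa_1}$ lengths, or some hub contains a spider with at least $g/\Lambda^{\kappa_1}$ legs ending at its feet.
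\end{lem}
\begin{proof}
We may assume that $g\ge\Lambda^{\kappa_1}$. In each hub take a rooted spanning tree and attach the feet as leaves. Repeatedly cut off the subtree below a lowest vertex which has at least $\Lambda$ feet below it. These subtrees contain at least half of the feet. A subtree with $f$ feet contains a spider with at least $f/\Lambda$ legs. If $f>\Lambda^2$, replace the subtree by this spider. We now have hubs with $\gtrsim g$ feet in total, each of which is a spider or has at most $\Lambda^2$ feet.

For each hub apply \eqref{cell} with $r=3$. Let $I_1$ be the subcell with the most feet. There are two more subcells $I_2,I_3$ containing feet, such that $I_2$ lies between $I_1$ and $I_3$. If the hub is a spider, mark all its feet in $I_1$, and otherwise mark one of them. In both cases we mark at least a $\Lambda^{-2}$ fraction of its feet. Keeping $\gtrsim g$ marked feet, we may assume that the level of the cell and the positions of $I_1,I_2,I_3$ within it are the same for all hubs.

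Consider a cell whose hubs have $\mu>0$ marked feet in total. We find in it a comb with at least $\max(3,\mu/2)$ legs. If $\mu\le6$, take a tripod in one hub. If $\mu>6$ and one hub has half of the marked feet, take this spider. Otherwise take the marked foot nearest to $I_2$, and reroute $R$ through its hub from this foot to a foot in $I_3$. Then $I_2$ is disjoint from the new path, and the remaining hubs form a comb with $Y=I_2$ whose feet are their marked feet. Do this in all cells and apply Lemma~\ref{comb}.
\end{proof}

\begin{lem}\label{many}
There is a constant $\kappa_2$ with the following property. Let $H_1,\dots,H_m$ be disjoint connected subgraphs, disjoint from $R$, each with at least $\Lambda^{\kappa_2}$ neighbours on $R$. Suppose that we can choose distinct neighbours $x_i\in R$ of the $H_i$. Then there are $\gtrsim m$ lengths.
\end{lem}
\begin{proof}
Let $\kappa$ be a large constant and put $\kappa_2=\kappa+2$. We may assume that $m\ge\Lambda^\kappa$. Greedily choose $\Lambda$ neighbours of each $H_i$ so that no vertex is chosen more than $\tau=\lceil m/\Lambda^\kappa\rceil$ times. This is possible because at most $\Lambda^{\kappa+1}$ vertices ever reach this limit. By \eqref{cell} with $r=5$, each $H_i$ has a cell with three subcells $I_1<I_2<I_3$ which contain chosen neighbours, such that $x_i$ lies neither in nor between them. Keep $m'\gtrsim m$ subgraphs for which the level and the positions of the subcells agree.

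If they use at least $m'/(16\Lambda)$ different cells, take a tripod in each of these cells, and we are done by \eqref{tripod} and \eqref{add}. Otherwise, in each used cell fix a detour from $I_1$ to $I_3$ through one of its subgraphs, and reroute $R$ along each of these detours independently with probability $1/2$. Call any other $H_i$ \emph{good} if the detour of its cell is taken and $x_i$ stays on the path. This has probability at least $1/4$, so for some outcome at least $m'/8$ subgraphs are good. At least $m'/16$ of them belong to cells with at least $\Lambda$ good subgraphs. In each such cell, form a hub from $I_2$ and, for every good $H_i$, a path through $H_i$ from a chosen neighbour in $I_2$ to the foot $x_i$. A spider in such a hub has at most $\tau+2$ legs. The constant in $m'\gtrsim m$ does not depend on $\kappa$, so for large $\kappa$ the first alternative of Lemma~\ref{hubs} must hold.
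\end{proof}

The last lemma of this subsection will supply the coarse lengths. Let $X,Y$ be disjoint paths. An \emph{ear} $e$ is a connected subgraph disjoint from $X\cup Y$, together with a neighbour $x_e\in X$ and a neighbour $y_e\in Y$. Let $Z_e$ be the set of lengths of $x_e$--$y_e$ paths with nonempty interior in $e$.

\begin{lem}\label{ears}
Let $\beta\ge1$. Suppose that there are $m$ disjoint ears with distinct vertices $x_e$, each satisfying $\|Z_e\|_\ell\ge(\max Z_e+\ell)/\beta$. Specify an end of $X$ and an end of $Y$, and let $\cL$ be the set of lengths of paths between these ends in the union of $X$, $Y$ and the ears. Then $\|\cL\|_\ell\gtrsim m/\beta$.
\end{lem}
\begin{proof}
Losing a factor $O(\log n)$, we may assume that $w/2<\max Z_e\le w$ for all $e$ and some integer $w$. Replacing $\ell$ by $\min(\ell,w)$, we may assume that $\ell\le w$ and $\|Z_e\|_\ell\ge z:=w/(2\beta)$. Losing a factor $2w$, we may assume that the $x_e$ are $2w$-separated. It now suffices to prove, for a suitable constant $\kappa$ and by induction on $m$, that any $m$ such ears give
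\[
\|\cL\|_\ell\ge\frac{mz}{\Lambda^{\kappa}(\log n)^{3\log_\Lambda m}} .
\]
Order $X$ and $Y$ from the specified ends. The paths using only the ear $e$ have lengths $x_e+y_e+Z_e$. Therefore
\begin{equation}\label{uturn}
\text{$t$ ears along which $x_e$ increases and $y_e$ does not decrease give $\|\cL\|_\ell\ge tz$.}
\end{equation}
In particular, we may assume that fewer than $m/\Lambda^6$ ears share any one vertex of $Y$.

Apply Lemma~\ref{blocks}. By the pigeonhole principle there are $d,\sigma$ and $k$ of the sets $S_h$, with $kd=\Omega(m/\log^2n)$, such that $d\le|S_h|<2d$ and $X_{S_h}\cup Y_{S_h}$ has between $\sigma$ and $2\sigma$ vertices. Let $S'_h$ consist of the ears in $S_h$ whose end on $Y$ differs from that of $f_h$. If $|S'_h|\le|S_h|/2$ for half of the $k$ sets, then \eqref{uturn} applies with $t\ge kd/4$. So we keep only $k/2$ sets with $|S'_h|>|S_h|/2$. Note that $dw=O(\sigma)$, as the $x_e$ are $2w$-separated.

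Suppose that $2d\le m/\Lambda$, so that $k$ is large. Let $S_h$ be the first set kept. Delete the ends of $f_h$ from $X_{S_h}$ and $Y_{S_h}$, and apply induction to the remaining two paths, their opposite ends and the ears $S'_h$. This gives a set $\cL'$ of lengths, all of size $O(\sigma)$. Each of these paths, together with $f_h$, forms two disjoint paths from the first vertices of $X_{S_h},Y_{S_h}$ to their last vertices. We can extend these along $X$ and $Y$, and join them through an ear $f$ of any later set. So $\cL$ contains, for each such $f$, a translate of $\cL'$ by $x_f+y_f+O(\sigma)$ plus a constant. We can choose $\Omega(k)$ ears $f$ for which these translates are more than $\ell$ apart. Thus $\|\cL\|_\ell=\Omega(k\|\cL'\|_\ell)$, which completes the induction step because $d/2\le|S'_h|\le m/\Lambda$.

Suppose now that $2d>m/\Lambda$, and fix a kept set $S_h$. We find a path $R$ between the specified ends which uses an ear and carries a comb formed by $\Omega(m/\Lambda)$ other ears. If $f_h$ is of type (ii), let $R$ use only $f_h$. It contains all vertices $x_e$ with $e\in S'_h$ and avoids the part of $Y$ containing the $y_e$, so $S'_h$ forms a comb. If $f_h$ is of type (i), apply Lemma~\ref{split} to $S'_h$ to get sets $E_1,E_2,E_3$ of size $\Omega(m/\Lambda)$, in this order along $X$. If their order on $Y$ is the reverse, let $R$ use only an ear of $E_3$. If their order on $Y$ is the same, let $R$ use $f_h$, go back along $Y$ to an ear of $E_3$, go back along $X$ to an ear of $E_1$, and go back along $Y$ to its specified end. In both cases $E_2$ forms a comb.

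Take a longest path through each ear of the comb as a leg, and apply Lemma~\ref{comb} with $\eta=w/4$. We get $\gtrsim m$ lengths, which we may take to be $2w$-separated. Varying in addition the path through one ear used by $R$ gives $\|\cL\|_\ell\gtrsim mz$.
\end{proof}

\subsection{Pieces}

For $W\subseteq V(G)$, let $\partial W$ be the set of vertices outside $W$ with a neighbour in $W$. A \emph{piece} is a nonempty set $W$ with $G[W]$ connected and $|\partial W|\ge3$, together with a \emph{root} $s\in\partial W$. For distinct $p,q\in\partial W$, let $\cL_W(p,q)$ be the set of lengths of $p$--$q$ paths with nonempty interior in $W$. We call these paths \emph{through} $W$. Put
\[
L(W)=\max_q\max\cL_W(s,q),\qquad M(W)=\max_q|\cL_W(s,q)|,\qquad \Phi(W)=M(W)\,c(W),
\]
where $c(W)$ is the circumference of $G[W]$, or $1$ if $G[W]$ is a tree. Then $1\le\Phi(W)\le n^2$. Every path through $W$ has length at most $2L(W)$, since we can join $s$ to it inside $W$ and follow its longer part.

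The piece is \emph{dense} if $|\cL_W(p,q)|\ge L(W)/K^{15}$ for some $p,q$. Let $\kappa_3=\kappa_1+\kappa_2+2$. The piece is \emph{small} if $|\partial W|\le\Lambda^{\kappa_3}(1+\log(n^2/\Phi(W)))$, which implies $|\partial W|\le\Lambda^{\kappa_3+1}$.

For the rest of this subsection, $W$ is a small piece which is not dense, $L=L(W)$, and $Q$ is a path of length $L$ through $W$ from $s$ to some $t\in\partial W$. Note that $L>K^{15}$, and that by the maximality of $Q$ every detour with interior in $W$ has $\delta\le0$.

\begin{lem}\label{children}
There is a set $A$, consisting of $\partial W$ and at most $\Lambda^{\kappa_1+1}$ vertices of $W\setminus V(Q)$, with the following property. At least $L/(8\Lambda)$ components $W_i$ of $G[W]-V(Q)-A$ have at most $\Lambda^{\kappa_2}$ neighbours on $Q$ each, and have distinct neighbours $x_i$ in the interior of $Q$.
\end{lem}
\begin{proof}
Let each interior vertex of $Q$ choose an incident edge not on $Q$. Start with $A=\partial W$ and repeat the following step, at most $h=\Lambda^{\kappa_1+1}$ times.

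By Theorem~\ref{chords}, fewer than $L/8$ vertices choose chords. Suppose that $L/8$ vertices choose edges to $A\setminus V(Q)$. Then $\gtrsim L$ of these edges go to one vertex $u$, and they give $s$--$u$ paths of different lengths. If $u\in W$, we continue all but the last of these paths along the last edge and then along $Q$ to $t$. In either case $W$ is dense, a contradiction. So at least $L/2$ vertices choose an edge into a component of $G[W]-V(Q)-A$, and we call them the feet of that component.

Suppose that the components with fewer than $\Lambda$ feet have $L/4$ feet in total. Then at least $L/(4\Lambda)$ components have a foot $x_i$. By Lemma~\ref{many}, at least half of them have at most $\Lambda^{\kappa_2}$ neighbours on $Q$, and we are done. Otherwise Lemma~\ref{hubs} gives a spider with at least $\sigma=L/(4\Lambda^{\kappa_1})$ legs ending on $Q$. Add its centre to $A$.

Suppose that we have added $h$ centres. Each of their spiders has at least $\sigma-h>\sigma/2$ legs which avoid the other centres. So no set of at most $\sigma/2$ vertices, none of them a centre, separates a centre from the interior of $Q$. By the max-flow min-cut theorem, there are $h$ disjoint spiders in $W$ with these centres and $\lfloor\sigma/(2h)\rfloor$ legs each, meeting $Q$ exactly in the ends of their legs. As $h>\Lambda^{\kappa_1}$, the first alternative of Lemma~\ref{hubs} holds for them. So $W$ is dense, a contradiction.
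\end{proof}

We call these $W_i$ the \emph{children} of $W$. By $3$-connectivity each is a piece, which we root at $x_i$, and $|\partial W_i|\le|\partial W|+\Lambda^{\kappa_3}$.

\begin{obs}\label{fan}
Suppose that $m$ children are adjacent to a vertex $u$ which is not one of their roots. Then at least $m/2-1$ of them have their roots on a subpath $I$ of $Q-u$ with an end $x^*$ such that the following holds. All paths which go from $x^*$ along $I$ to one of these roots, and then through its child to $u$, can be extended in one fixed way to paths through $W$ from $s$ to some $t'\in\partial W$.
\end{obs}
\begin{proof}
If $u\in V(Q)$, take the roots on the more popular side of $u$, let $x^*$ be the one farthest from $u$, and extend along $Q$ at both ends. Otherwise let $x^*$ be the first root and extend along $Q$ to $s$. If $u\in\partial W$, this is enough. If $u\in W$, set aside the child with the last root, and continue from $u$ through this child and along $Q$ to $t$.
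\end{proof}

The next two lemmas bound the depth of the recursion.

\begin{lem}\label{reverse}
No vertex $u$ satisfies $|\cL_{W_i}(x_i,u)|>M(W)/K$ for $L/K^{11}$ of the children.
\end{lem}
\begin{proof}
Suppose that $u$ does, and apply Observation~\ref{fan}. Translates of the sets $|x_i-x^*|+\cL_{W_i}(x_i,u)$, all by the same amount, lie in a set of size at most $M(W)$. So some number belongs to $m\ge L/K^{13}$ of these sets. From now on the root of $W$ plays no role, so we may reverse $Q$ and swap the names $s,t$. We then have a number $r$ and $m$ children, each with an $x_i$--$u$ path $P_i$ of length exactly $r-x_i$. Moreover, if $u\in V(Q)$ then all these $x_i$ precede $u$. We show that $W$ is dense.

Suppose that $u\notin V(Q)$. Follow $Q$ back from $t$ to $x_i$ and then follow $P_i$. If $u\in W$, continue through the child with the first root and along $Q$ to $s$. The length is a constant minus $2x_i$, so $W$ is dense.

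Now let $u\in V(Q)$. In this proof a \emph{link} is a path, other than an edge of $Q$, whose interior lies in $W\setminus V(Q)$ and may be empty. A link starting in the open segment $Q(s,u)$ is \emph{outer} if it ends on $Q$ after $u$ or in $\partial W\setminus V(Q)$. Let $p$ be a vertex of $Q$ before $u$ with $Q(p,u)$ nonempty. Since $G-\{p,u\}$ is connected, some link starts in $Q(p,u)$ and either is outer or ends on $Q$ before $p$. Taking $p=s$ shows that outer links exist. Let $p_0$ be the last vertex at which one starts.

Suppose that half of the $m$ roots are at most $p_0$. Fix an outer link at $p_0$, and discard the at most $|A|+1$ children that it meets. Follow this link to $p_0$, go back along $Q$ to $x_i$, and follow $P_i$ to $u$. If the link came from $\partial W\setminus V(Q)$, continue along $Q$ to $t$. If it came from $Q$, extend that end along $Q$ to $t$, and continue from $u$ through the child with the first root and along $Q$ to $s$. Again the length is a constant minus $2x_i$.

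So half of the roots lie after $p_0$. We build a vine, as in \cite{D}. Given $p_{j-1}$, take a link from some $q_j<p_{j-1}$ to a vertex $p_j\in Q(p_{j-1},u)$, with $p_j$ as large as possible. Stop when $p_k$ is the predecessor of $u$, and put $q_{k+1}=p_k$. By maximality, no two of these links meet the same component of $G[W]-V(Q)$, and
\[
q_1<p_0\le q_2<p_1\le q_3<\dots\le q_k<p_{k-1}<p_k .
\]
Using links $j$ and $j+1$ together changes the length of $Q$ by $2(p_j-q_{j+1})>0$ more than the sum of their separate changes. So these two links offer at least two lengths. If $k\ge m/8$, take every fourth $j$ and apply \eqref{add} to see that $W$ is dense. Otherwise discard the at most $k+|A|$ children met by the links. At least $m/4$ roots after $p_0$ remain.

The $k$ links, together with $Q[q_1,p_k]$ minus the open segments $Q(q_{j+1},p_j)$ for $1\le j<k$, form a cycle $C$. It consists of two $q_1$--$p_k$ paths, one containing the odd links and the other the even links. Let $a_j$ be the distance from $q_1$ to $q_j$ along the path with the parity of $j$, so that $a_{j+2}>a_j$. Given a root $x_i$ with $q_j<x_i\le q_{j+1}$, follow $Q$ from $s$ to $q_1$. Go round $C$, starting with the path that contains link $j$, until reaching $q_{j+1}$. Then go back along $Q$ to $x_i$, follow $P_i$, and follow $Q$ from $u$ to $t$. This is a path through $W$, and its length is a constant plus
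\[
-(a_{j+1}+q_{j+1})+2(q_{j+1}-x_i).
\]
Losing a factor $O(\log n)$ in the number of roots, keep only indices $j$ of one parity with $\lambda\le q_{j+1}-q_j<2\lambda$, for some $\lambda$. Then the numbers $a_{j+1}+q_{j+1}$ are $\lambda$-separated and $0\le2(q_{j+1}-x_i)<4\lambda$. So each length arises at most five times, and $W$ is dense.
\end{proof}

\begin{lem}\label{progress}
At least $L/(16\Lambda)$ children satisfy $\Phi(W_i)\le\Phi(W)/K$. These children are small.
\end{lem}
\begin{proof}
The second assertion follows from the bound on $|\partial W_i|$. Suppose that $L/(16\Lambda)$ children have $\Phi(W_i)>\Phi(W)/K$, and consider only those. As $c(W_i)\le c(W)$, they have $M(W_i)>M(W)/K$. Choose $q_i$ with $|\cL_{W_i}(x_i,q_i)|=M(W_i)$. If $M(W_i)=1$ then any choice works, and we take $q_i\in A$ if possible, and otherwise take $q_i$ as far from $x_i$ on $Q$ as possible. By Lemma~\ref{reverse}, no vertex equals $q_i$ for $L/K^{11}$ of these children. So for at least $L/(32\Lambda)$ of them, $q_i$ is an interior vertex of $Q$. For these we have $M(W_i)\le M(W)$, and hence $c(W_i)>c(W)/K$.

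Suppose that half of them have $|x_i-q_i|\le L/K^2$. Then we can choose $4K$ of them whose roots are more than $2L/K^2$ apart. The detours through each of these offer at least $\max(2,M(W_i))$ lengths, by \eqref{tripod} in the case $M(W_i)=1$. They lie on disjoint subpaths of $Q$, so \eqref{add} gives $M(W)\ge\sum M(W_i)/2>2M(W)$, a contradiction.

So half of them have $|x_i-q_i|>L/K^2$. Then $c(W)>L/K^2$, and so $c(W_i)>L/K^3$. Take three disjoint paths from $\partial W_i$ to a longest cycle in $W_i$. If two of them start on $Q$, they give a detour of length at least $c(W_i)/2$, so their starting points are at least this far apart on $Q$. Hence one of the three starts at a vertex $y_i$ which is either in $A\setminus V(Q)$, or on $Q$ at distance at least $L/(4K^3)$ from both $x_i$ and $q_i$.

Cut $Q$ into $O(K^3)$ subpaths of length less than $L/(4K^3)$. By the pigeonhole principle there are $m\ge L/K^{10}$ children for which all $x_i$ lie in one subpath $X$, all $q_i$ lie in another subpath $Y$, and either all $y_i$ lie in a third subpath $Y'$ or all $y_i$ equal one vertex $v\notin V(Q)$. Reversing $Q$ if necessary, let $X$ precede $Y$. Let $W_b$ be a child with $q_b$ last on $Y$. Define a path $R$ through $W$ as follows. In the first three cases, $W_a$ is the child other than $W_b$ with the last root.
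\begin{itemize}
\item If $v\in\partial W$, follow $Q$ to $x_a$ and go through $W_a$ to $v$.
\item If $Y'$ comes after $Y$, follow $Q$ to $x_a$, go through $W_a$ to $y_a$, and follow $Q$ to its end.
\item If $v\in W$, or if $Y'$ lies between $X$ and $Y$, follow $Q$ to $x_a$ and go through $W_a$ to $y_a$. Move along $Y'$ to $y_b$ if $y_b\ne y_a$, go through $W_b$ to $q_b$, and follow $Q$ to its end.
\item If $Y'$ comes before $X$, choose $x_a$ to be the first or the last root, so that half of the roots lie in $Q[x_a,x_b]$. Follow $Q$ to $y_a$, go through $W_a$ to $x_a$, along $X$ to $x_b$, through $W_b$ to $q_b$, and follow $Q$ to its end.
\end{itemize}
In each case $R$ contains a subpath of $X$ with at least $m/2-2$ roots, and avoids the part of $Y$ before $q_b$. The children with these roots and with $q_i\ne q_b$, other than $W_a$, give a comb on $R$ with at least $m/3$ legs. Each of its spiders has fewer than $L/K^{11}\le m/K$ legs. By Lemma~\ref{comb}, $W$ is dense, a contradiction.
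\end{proof}

We now pass coarse lengths from the children to $W$.

\begin{lem}\label{coarse}
Let $\beta\ge1$. Suppose that each of $\gtrsim L$ children satisfies $\ell\le4L(W_i)$ and has a vertex $q_i$ with $\|\cL_{W_i}(x_i,q_i)\|_\ell\ge L(W_i)/\beta$. Then for $\gtrsim L$ of them we can choose $y_i\in\partial W_i\setminus\{x_i\}$ so that $Z_i=\cL_{W_i}(x_i,y_i)$ satisfies $\|Z_i\|_\ell\ge(\max Z_i+\ell)/(5\beta)$, and so that one of the following holds.
\begin{enumerate}
\item[(a)] All $y_i$ equal one vertex $u\in A$.
\item[(b)] These children are assigned to disjoint subpaths of $Q$, called blocks. Each block is split into two subpaths, one containing the $x_i$ and the other the $y_i$ of its children. If a block has $m$ children, then the set $B$ of lengths of paths between its ends, in the union of the block and its children, satisfies $\|B\|_\ell-\ell\gtrsim m/\beta$.
\end{enumerate}
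Consequently $\|\cL_W(s,t')\|_\ell\gtrsim L/\beta$ for some $t'\in\partial W$.
\end{lem}
\begin{proof}
If $L(W_i)\ge2\beta\ell$, call $W_i$ \emph{long} and put $y_i=q_i$. Otherwise any choice of $y_i$ satisfies the inequality for $Z_i$, because $\|Z_i\|_\ell\ge\ell$, and we choose $y_i\in A$ if possible. If half of the children get $y_i\in A$, then (a) holds by the pigeonhole principle.

Otherwise consider the remaining children. To a long child assign the smallest dyadic interval of positions containing $x_i$ and $y_i$. Any other child has all its neighbours on $Q$. Assign to it the smallest dyadic interval containing them, and choose $y_i$ in the half which does not contain $x_i$. Keep $\gtrsim L$ children for which the size of the interval and the side of $x_i$ agree. These intervals are the blocks. Lemma~\ref{ears} gives $\|B\|_\ell\gtrsim m/\beta$, so for (b) it suffices to show that $\|B\|_\ell-\ell\gtrsim\ell$.

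If the block has a long child, then $\|B\|_\ell\ge\|Z_i\|_\ell\ge2\ell$. Otherwise take any of its children $W_i$. By the maximality of $Q$, its extreme neighbours are at least $L(W_i)\ge\ell/4$ apart, so two consecutive neighbours are at some distance $\gamma\gtrsim\ell$. Let $P$ be a shortest path through $W_i$ between neighbours on opposite sides of this gap. If $|P|\le\gamma/2$, then $|\delta(P)|\ge\gamma/2$. If not, every path in $W_i\cup\partial W_i$ from a middle vertex of $P$ to $\partial W_i$ has length at least $\lfloor|P|/2\rfloor\ge\gamma/6$. By $3$-connectivity this vertex is the centre of a tripod, and \eqref{tripod} gives a detour with $|\delta|\ge\gamma/9$. In both cases $\|B\|_\ell-\ell\gtrsim\ell$.

The last assertion follows in case (b) from \eqref{add}. In case (a) it follows from Observation~\ref{fan} and Lemma~\ref{ears} with $X=I$ and $Y=\{u\}$.
\end{proof}

\subsection{Putting it all together}

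\begin{lem}\label{induct}
There is a constant $\kappa_4$ such that every small piece $W$ with $\Phi(W)<K^j$ has a power of two $\ell\le4L(W)$ with the following properties.
\begin{enumerate}
\item[(F)] For some $p,q\in\partial W$, the set $\cL_W(p,q)$ contains at least $\ell/(4K^{15})$ out of some $\ell$ consecutive integers.
\item[(C)] For some $t'\in\partial W$ we have $\|\cL_W(s,t')\|_\ell\ge L(W)/\Lambda^{\kappa_4j}$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $j\ge1$. If $W$ is dense, let $\ell$ be the least power of two which is at least $2L(W)$. Both properties then hold.

Otherwise Lemma~\ref{progress} gives $\gtrsim L$ small children with $1\le\Phi(W_i)<K^{j-1}$. In particular $j\ge2$. Apply induction to them, and let $p_i,q_i$ be the vertices given by (F). Keep $\gtrsim L$ children with the same $\ell$, and such that $p_i$ is either always on $Q$ or always the same vertex of $A$, and likewise for $q_i$. Lemma~\ref{coarse} with $\beta=\Lambda^{\kappa_4(j-1)}$ gives (C), provided that $\kappa_4$ is large.

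For (F), fix one of these children $W_i$. Each of $p_i,q_i$ either lies in $\partial W$, or has paths to $s$ and to $t$ which are otherwise disjoint and avoid $W_i$. Indeed, for a vertex on $Q$ we use $Q$, and for any other vertex we use two other children and then $Q$. By Menger's theorem, there are two disjoint paths from $\{p_i,q_i\}$ to $\partial W$ which avoid $W_i$. So a translate of $\cL_{W_i}(p_i,q_i)$ lies in some $\cL_W(p,q)$, which gives (F). Since $W$ is not dense, this also implies that $\ell\le4L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $v_1,v_2,v_3$ be consecutive vertices of a longest cycle, and let $W$ be the component of $G-\{v_1,v_2,v_3\}$ containing the rest of this cycle. By $3$-connectivity $\partial W=\{v_1,v_2,v_3\}$. Rooted at $v_1$, this is a small piece with $L=L(W)\ge c-2$. It suffices to find $L/K^{O(1)}$ cycle lengths. Paths through $W$ can be closed into cycles along $v_1v_2v_3$, so we may assume that $W$ is not dense. Let $C$ be the cycle obtained by closing $Q$.

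As in the previous proof, take $\gtrsim L$ children which satisfy Lemma~\ref{induct} with the same $\ell$ and agree on those of $p_i,q_i$ that are off $Q$. We may take $j=O((\log n)^{1/5})$, so they satisfy (C) with a loss of $\beta=\Lambda^{\kappa_4j}=K^{O(1)}$. Set aside one of them, $W_0$, with its pair $p,q$ from (F). Set aside also two spare children whose roots differ from $p$ and $q$. Apply Lemma~\ref{coarse} to the rest.

Suppose that (a) holds and $u\notin V(C)$. Choose two children from (a) with consecutive roots, such that the segment between these roots avoids $p$, $q$ and the spare roots. Replace this segment of $C$ by a path which passes through the two children and $u$, and discard these children. So in case (a) we may assume that $u\in V(C)$. Next, if $p$ or $q$ is not on $C$, join it to $C$ through a spare child. We obtain a family $\mathcal F$ of paths which meet $C$ exactly in their common ends $p'\ne q'$ and avoid the remaining children. Their lengths include $\ell/(4K^{15})$ out of $\ell$ consecutive integers.

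We claim that there are $p'$--$q'$ paths, internally disjoint from all paths of $\mathcal F$, whose set of lengths $\cL$ satisfies $\|\cL\|_\ell\gtrsim L/\beta$.

Suppose first that (b) holds and that the blocks avoiding $p'$ and $q'$ have at least half of the children. Then one of the two $p'$--$q'$ arcs of $C$ contains blocks with at least a quarter of the children, and the claim follows from \eqref{add}.

In all other cases there are disjoint subpaths $X,Y$ of $C$ such that $x_i\in X$ and $y_i\in Y$ for $\gtrsim L$ children. In case (a) they are $C-u$ and $\{u\}$, and in case (b) they are the two parts of one block. Losing a constant factor, pass to subpaths so that $X$ avoids $p',q'$, and $Y$ either avoids them or consists of just one of them. Each arc of $C-X-Y$ leads from an end of $X$ to an end of $Y$. Hence $p'$ and $q'$ can be joined along $C$, by disjoint and possibly trivial paths, one to an end of $X$ and the other to an end of $Y$, without using further vertices of $X\cup Y$. Lemma~\ref{ears} for these two ends proves the claim.

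The set $\cL$ has an $\ell$-separated subset of size $\Omega(\|\cL\|_\ell/\ell)$. Combining the corresponding paths with the paths of $\mathcal F$ gives cycles of at least
\[
\Omega\Bigl(\frac{\|\cL\|_\ell}{\ell}\Bigr)\cdot\frac{\ell}{4K^{15}}\ \ge\ \frac{L}{K^{O(1)}}
\]
different lengths.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We first show that $3$-connectivity is needed in Theorem~\ref{main}. The example follows the ideas of \cite{DKMMZ,LYZ,NPS}, and we include it to exhibit a polynomial loss. Let $q=7^k$, and let $B$ be the set of integers in $[0,q)$ whose digits in base $7$ lie in $\{0,1,3\}$. Then $B-B$ contains every residue modulo $q$, while $|B+B|=6^k$. So for each $i$ there is $h_i\in[1,q]$ such that $h_i-i$ and $h_i+i$ are both congruent to elements of $B$. Take a path $x_0\dots x_{q^2}$ and attach at each $x_i$ a complete binary tree of depth $h_i$. Join sibling leaves to each other, and join all leaves to a new vertex $v$.

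This graph is $2$-connected, has minimum degree $3$ and has circumference $c\ge q^2$. A cycle either has length $O(q)$, or has length $(h_i-i)+(h_j+j)+r$ for some $i<j$ and $r\in\{2,3,4\}$. So there are $O(6^kq)=O(c^{0.97})$ cycle lengths.

Adding a vertex $v'$ adjacent to $v$ and to all leaves makes the graph $3$-connected. The cycles through the edge $vv'$ still have only $O(c^{0.97})$ lengths. Thus, unlike the Hamiltonian theorem of \cite{CHS}, Theorem~\ref{main} cannot be restricted to cycles through a prescribed edge. This is why the proof carries the fine and the coarse lengths separately up to the top level.

Our recursion loses a factor at every level, so it cannot give a linear bound as it stands. We expect that the loss is unnecessary.

\begin{conj}
Every $3$-connected graph with circumference $c$ has $\Omega(c)$ different cycle lengths.
\end{conj}

\end{document}
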